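\documentclass[leqno,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Self-normalization in Banach spaces: \\ sharp critical values for arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-normalization removes the long run variance from inference on a real parameter of a time series. If the parameter is a function and absolute values are replaced by norms, the limit of the self-normalized statistic is no longer pivotal. We show that it can still be calibrated without any knowledge of the covariance. In every separable Banach space, for every long run covariance and every level $\alpha\le 0.01$, the critical value of the scalar statistic is valid, and no smaller value has this property. At level $0.05$ we obtain the universal critical value $7.9$, compared with $6.7$ in the scalar case. The main tool is a sharp extension of the Cameron--Martin formula for the Brownian bridge to arbitrary norms. Applications include simultaneous confidence bands and tests for relevant changes in the supremum norm, which need no resampling, smoothing or sample splitting.
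\end{abstract}

Keywords: self-normalization, Banach spaces, functional time series, confidence bands, relevant hypotheses, Gaussian inequalities

\section{Introduction}\label{intro}

The limiting distribution of an estimator computed from a time series usually involves a long run variance. Estimating it requires a bandwidth or a block length, and the level of the resulting tests can be sensitive to this choice. Self-normalization avoids the problem by dividing the estimation error by a measure of the fluctuation of estimates from nested subsamples. For a real parameter the unknown scale cancels, and the ratio converges to
\begin{equation}\label{W}
W=\frac{b(1)}{\big\{\int_0^1 (b(\lambda)-\lambda b(1))^2d\lambda\big\}^{1/2}},
\end{equation}
where $b$ is a standard Brownian motion. This approach was developed by \cite{KVB2000}, \cite{Lobato2001} and \cite{Shao2010}, and is surveyed in \cite{Shao2015}.

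For functional parameters the nuisance parameter is a covariance operator, which a scalar normalizer cannot cancel. Self-normalized methods therefore proceed by a reduction to one dimension. \cite{DKV2018} test relevant hypotheses, which state that a distance does not exceed a given threshold, by linearizing the squared $L^2$-norm. \cite{DK2019} treat eigenvalues and eigenfunctions of covariance operators by a perturbation expansion, which requires separated eigenvalues. \cite{ZS2026} note that the supremum of the pointwise self-normalized statistics is not pivotal, and use one part of the sample to choose a projection for the other.

The supremum norm, on which simultaneous confidence bands are based, has no such linearization. Inference in this norm mostly relies on the bootstrap, see \cite{DKA2020} and \cite{HR2026}. The closest work to ours is that of \cite{Bastian2026}, who explains the obstruction and constructs the first self-normalized test for relevant changes in $C[0,1]$. He replaces the norm by a soft maximum with a smoothing parameter. His bias-corrected test is asymptotically exact under conditions on the set where the change is maximal. His second test needs no such conditions, but can lose its power against local alternatives.

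In this paper we ask whether a reduction to one dimension is needed at all. If the absolute values in the classical statistic are simply replaced by norms, its limit is
\begin{equation}\label{T}
T=\frac{\|\B(1)\|}{V},\qquad V=\Big\{\int_0^1\|\B(\lambda)-\lambda\B(1)\|^2d\lambda\Big\}^{1/2},
\end{equation}
where $\B$ is a Brownian motion in a Banach space. The law of $T$ depends on the norm and on the unknown covariance. Our main result is that, nevertheless,
$$
\P(T>q)\le \P(|W|>q)\qquad\text{for all } q\ge 10
$$
in every separable Banach space and for every covariance. This determines the smallest universally valid critical value at all levels $\alpha\le0.01$. For larger levels we give explicit universal critical values, which we do not claim to be the smallest ones.

For example, let $X_1,\dots,X_N$ be continuous random functions with mean $\mu$ which satisfy an invariance principle, and let $\bar X_N$ be their average. Then the band with center $\bar X_N$ and half-width
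$$
q_{0.01}\Big\{\frac{1}{N^3}\sum_{k=1}^N\Big\|\sum_{n=1}^k(X_n-\bar X_N)\Big\|_\infty^2\Big\}^{1/2}
$$
covers $\mu$ with asymptotic probability at least $0.99$. Here $q_{0.01}\approx10.0$ is the number that one would use for real valued data.

The idea of replacing a pivot by a least favourable distribution has been used before. \cite{SB2003} show that rank one maximizes the upper tail of a nonnegative Gaussian quadratic form with given mean, beyond an explicit threshold. The test of \cite{IM2010} rests on a related inequality of \cite{BS2006} for Student's statistic. Randomization over a chosen number of blocks, as in \cite{CRS2017}, is another way to avoid covariance estimation. The inequalities just mentioned rely on the diagonalization of quadratic forms, which has no counterpart for a general norm. We instead bound the Laplace transform of $V^2$ by convex duality, starting from the entropy formula of \cite{Foellmer1985} (see also \cite{BD1998} and \cite{Lehec2013}). The numerator of $T$ is handled by the S-inequality of \cite{LO1999}.

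Section \ref{sec2} contains the inequalities for $T$, and Section \ref{sec3} their statistical consequences. The proofs are given in Appendix \ref{appA}, and some elementary estimates are collected in Appendix \ref{appB}.

\section{Self-normalization in arbitrary norms}\label{sec2}

Let $E$ be a real separable Banach space with norm $\|\cdot\|$ and dual $E^*$. A Brownian motion in $E$ is a centered Gaussian process $\{\B(\lambda)\}_{\lambda\in[0,1]}$ with continuous paths, $\B(0)=0$ and stationary independent increments. We exclude the case $\B=0$ and define the strong and the weak variance by
\begin{equation}\label{variances}
a^2=\E\|\B(1)\|^2,\qquad \sigma^2=\sup_{\phi\in E^*,\ \|\phi\|\le1}\E\,\phi(\B(1))^2 .
\end{equation}
They satisfy $0<\sigma\le a<\infty$. The normalizer $V$ in \eqref{T} is almost surely positive and independent of $\B(1)$, and $\E V^2=a^2/6$. We write
$$
\psi(q)=\P(|W|>q)
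$$
and define $q_\alpha$ by $\psi(q_\alpha)=\alpha$. The tables of \cite{Lobato2001} give $q_{0.05}\approx6.7$ and $q_{0.01}\approx 10.0$.

\subsection{Universal critical values}

\begin{theorem}\label{thm1}
For every Brownian motion in a separable Banach space, the ratio $T$ in \eqref{T} has the following properties.
\begin{itemize}
\item[(a)] $\P(T>q)\le\psi(q)$ for all $q\ge10$. In particular, $\P(T>q_\alpha)\le\alpha$ for all $\alpha\le 0.01$.
\item[(b)] $\P(T>7.89)<0.05$.
\item[(c)] $\P(T>q)\le4\psi(q)$ for all $q>0$.
\end{itemize}
\end{theorem}

If $\B=bx$ for a fixed $x\in E\setminus\{0\}$, then $T=|W|$. So the bound in (a) is attained in every space.

\begin{remark}\label{rem1}
Some lower bound on $q$ is necessary in (a). For the standard Brownian motion in Euclidean space $\R^d$, the law of large numbers gives $T\to\sqrt6$ in probability as $d\to\infty$. Hence the inequality fails for every $q\in(0,\sqrt6)$. We do not determine the smallest threshold. In particular, we leave open whether $q_{0.05}$ is a valid critical value in every space.
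\end{remark}

The proof compares the denominator and the numerator of $T$ separately with their scalar counterparts. Both comparisons are expressed through
\begin{equation}\label{eps}
\eps=1-\sigma^2/a^2\in[0,1),
\end{equation}
which vanishes in dimension one.

\subsection{The Laplace transform of the normalizer}

For $z>0$ put $\Lambda(z)=(z/\sinh z)^{1/2}$. The Cameron--Martin formula for the Brownian bridge states that $\E\exp(-z^2V^2/2)=\Lambda(z)$ if $\B=b$, see \cite{AD1952}. It extends to all norms as an inequality.

\begin{proposition}\label{prop1}
For every Brownian motion in a separable Banach space and all $z>0$,
\begin{equation}\label{laplace}
\E\exp\Big(-\frac{z^2}{2}\int_0^1\|\B(\lambda)-\lambda\B(1)\|^2d\lambda\Big)\le\Big(\frac{\sigma z}{\sinh \sigma z}\Big)^{a^2/(2\sigma^2)}.
\end{equation}
\end{proposition}

Equality holds for the standard Brownian motion in Euclidean space $\R^d$, where $\sigma=1$ and $a^2=d$. Thus $a^2/\sigma^2$ plays the role of a dimension. If $a=1$, then \eqref{laplace} and Lemma \ref{lem1} below imply
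\begin{equation}\label{gain}
\E e^{-z^2V^2/2}\le\Lambda(z)e^{-\eps\gamma(z)},\qquad \gamma(z)=\frac12\log\frac{\sinh z}{z}-\frac{z\coth z-1}{4},
\end{equation}
where the function $\gamma$ is positive and increasing.

\subsection{The tail of the numerator}

Let $\xi$ be a standard normal variable and $Q(u)=\P(\xi^2>u)$.

\begin{proposition}\label{prop2}
If $a=1$, then for all $u>0$
\begin{align}
\P(\|\B(1)\|^2>u)&\le Q(u)+\frac94\,\eps e^{0.81\eps}\,\frac{e^{-5u/8}}{u},\label{loss}\\
\P(\|\B(1)\|^2>u)&\le 4Q(u).\label{loss2}
\end{align}
\end{proposition}

Both right-hand sides are positive mixtures of the functions $u\mapsto e^{-su}$. Their expectations at $u=q^2V^2$ can therefore be bounded by \eqref{gain}. Compared with the scalar case, we lose a term of order $\eps$ in the numerator and gain a term of order $\eps$ in the denominator. For $q\ge10$ the gain is the larger one.

\section{Confidence sets and relevant hypotheses}\label{sec3}

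Let $\vartheta_N$ be a parameter in a separable Banach space $E_N$. Both may depend on the sample size $N$. Let $U_N(\lambda)$ be an estimator of $\lambda\vartheta_N$, $\lambda\in[0,1]$. Typically it is $\lambda$ times the estimate computed from a fraction $\lambda$ of the data. We put
$$
\hat\vartheta_N=U_N(1),\qquad \hat V_N=\Big\{\int_0^1\|U_N(\lambda)-\lambda U_N(1)\|^2d\lambda\Big\}^{1/2}.
$$

\begin{assumption}\label{ass1}
The process $U_N$ can be realized on the same probability space as a Brownian motion $\B_N$ in $E_N$ with strong variance $a_N^2>0$, such that
$$
\sup_{\lambda\in[0,1]}\big\|\sqrt N\,(U_N(\lambda)-\lambda\vartheta_N)-\B_N(\lambda)\big\|=o_P(a_N).
$$
\end{assumption}

In a fixed space this follows from a weak invariance principle with nonzero limit, by Skorokhod's representation theorem. The assumption also allows for $E_N=\R^{d_N}$ with the maximum norm and $d_N\to\infty$. It does not restrict the covariance of $\B_N$.

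For a functional $g:E_N\to\R$ with $|g(x)-g(y)|\le\|x-y\|$ and a threshold $\Delta$, both of which may depend on $N$, we consider the hypotheses
\begin{equation}\label{hyp}
H_0:g(\vartheta_N)\le\Delta\qquad\text{vs.}\qquad H_1:g(\vartheta_N)>\Delta .
\end{equation}
The choice $g=\|\cdot\|$ gives a relevant hypothesis if $\Delta>0$, and the classical hypothesis $\vartheta_N=0$ if $\Delta=0$. We reject $H_0$ whenever
\begin{equation}\label{test}
g(\hat\vartheta_N)-\Delta>c_\alpha\hat V_N .
\end{equation}
The critical value is $c_\alpha=q_\alpha$ for $\alpha\le0.01$, $c_\alpha=7.9$ for $\alpha=0.05$, and $c_\alpha=q_{\alpha/4}$ for all other $\alpha\in(0,1)$.

\begin{theorem}\label{thm2}
Suppose that Assumption \ref{ass1} holds. Then
\begin{equation}\label{cover}
\liminf_{N\to\infty}\P\big(\|\hat\vartheta_N-\vartheta_N\|\le c_\alpha\hat V_N\big)\ge1-\alpha,
\end{equation}
and $\sqrt N\hat V_N/a_N$ is bounded and bounded away from zero in probability. The test \eqref{test} has asymptotic level at most $\alpha$. Its power tends to one whenever $\sqrt N(g(\vartheta_N)-\Delta)/a_N\to\infty$.
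\end{theorem}

For $\alpha\le0.01$ the coverage probability in \eqref{cover} tends to $1-\alpha$ if $\B_N$ is one-dimensional. In general the procedures are conservative. We conclude with two applications.

\subsection{Bands and relevant changes in the supremum norm}

Let $(e_n)$ be a centered time series in $C[0,1]$ such that
\begin{equation}\label{wip}
\sup_{t\in[0,1]}\Big\|\frac1{\sqrt N}\sum_{n\le Nt}e_n-\Gamma_N(t)\Big\|_\infty=o_P(1),
\end{equation}
where the $\Gamma_N$ are copies of one nonzero Brownian motion in $C[0,1]$. Sufficient conditions for such an invariance principle can be found in \cite{DKA2020}. Write $S_N(t)=N^{-1}\sum_{n\le Nt}X_n$. If $X_n=\mu+e_n$, then $U_N=S_N$ satisfies Assumption \ref{ass1} with $\vartheta_N=\mu$. The sum in the introduction approximates $\hat V_N$ up to $o_P(N^{-1/2})$, which does not affect the proof of Theorem \ref{thm2}. This gives the band stated there.

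Now let $X_n=\mu_1+e_n$ for $n\le N\theta_0$ and $X_n=\mu_2+e_n$ for $n>N\theta_0$, where $\theta_0\in(0,1)$. The means may depend on $N$ as long as they remain bounded. As in \cite{Bastian2026}, suppose that an estimator with $\hat\theta=\theta_0+o_P(N^{-1/2})$ is available. Following \cite{DKV2018} and \cite{DK2019}, we use the same fraction of both estimated segments:
$$
U_N(\lambda)=\frac{S_N(\hat\theta\lambda)}{\hat\theta}-\frac{S_N(\hat\theta+(1-\hat\theta)\lambda)-S_N(\hat\theta)}{1-\hat\theta}.
$$
Up to $O(1/N)$, the mean of $S_N(t)$ is the Lipschitz function $\min(t,\theta_0)\mu_1+(t-\theta_0)_+\mu_2$. Its contribution to $U_N(\lambda)$ is therefore $\lambda(\mu_1-\mu_2)+o_P(N^{-1/2})$, uniformly in $\lambda$. By \eqref{wip} and the uniform continuity of $\Gamma_N$, Assumption \ref{ass1} holds with $\vartheta_N=\mu_1-\mu_2$ and
$$
\B_N(\lambda)=\frac{\Gamma_N(\theta_0\lambda)}{\theta_0}-\frac{\Gamma_N(\theta_0+(1-\theta_0)\lambda)-\Gamma_N(\theta_0)}{1-\theta_0}.
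$$
This is a Brownian motion, being the difference of two independent ones.

Thus \eqref{test} is a valid test of $\|\mu_1-\mu_2\|_\infty\le\Delta$. It detects every excess over $\Delta$ of larger order than $N^{-1/2}$, whatever the shape of $\mu_1-\mu_2$. If $\mu_1=\mu_2$, there is no change point to estimate. In that case $\sup_\lambda\|U_N(\lambda)\|_\infty=o_P(1)$ as long as $\hat\theta$ stays in a compact subset of $(0,1)$, and for fixed $\Delta>0$ the rejection probability tends to zero.

\subsection{Eigenvalues of covariance operators}

Let $(X_n)$ be a centered stationary sequence in $L^2[0,1]$ with covariance operator $C$, and put $U_N(\lambda)=N^{-1}\sum_{n\le N\lambda}X_n\otimes X_n$. Suppose that $\sqrt N(U_N(\lambda)-\lambda C)$ can be approximated up to $o_P(1)$ by copies of one nonzero Brownian motion, uniformly in $\lambda$ and in the Hilbert--Schmidt norm. Theorem B.1 of \cite{DK2019} provides such an approximation under their moment and $m$-approximability conditions, if the long run covariance of $X_n\otimes X_n$ does not vanish.

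The Hilbert--Schmidt norm dominates the operator norm. Hence Assumption \ref{ass1} holds in the separable space of compact self-adjoint operators. Let $\tau_j$ and $\hat\tau_j$ be the ordered eigenvalues of $C$ and $U_N(1)$, and compute $\hat V_N$ in the operator norm. Weyl's inequality and \eqref{cover} give
$$
\liminf_{N\to\infty}\P\big(|\hat\tau_j-\tau_j|\le c_\alpha\hat V_N\text{ for all }j\ge1\big)\ge1-\alpha .
$$
Multiple eigenvalues are allowed.

\appendix

\section{Proofs}\label{appA}

Throughout we write $\ell(z)=\log(\sinh z/z)$, so that $\Lambda=e^{-\ell/2}$.

\subsection{Proof of Proposition \ref{prop1}}

\textbf{Step 1: Reduction to finite dimensions.} By separability there are $\phi_1,\phi_2,\ldots$ in the unit ball of $E^*$ with $\|x\|=\sup_i|\phi_i(x)|$. Replacing the norm by the seminorm $\max_{i\le n}|\phi_i(x)|$ can only increase the left side of \eqref{laplace}. Put $a_n^2=\E\max_{i\le n}\phi_i(\B(1))^2$ and $\sigma_n^2=\max_{i\le n}\E\,\phi_i(\B(1))^2$. Then $a_n\to a$, and $0<\sigma_n\le\sigma$ for large $n$. By Lemma \ref{lem1}, $\ell(\sigma_nz)/\sigma_n^2\ge\ell(\sigma z)/\sigma^2$. It therefore suffices to prove \eqref{laplace} for these seminorms, with $a_n,\sigma_n$ in place of $a,\sigma$.

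The process $(\phi_i(\B))_{i\le n}$ is distributed as a linear image of a standard Brownian motion in $\R^n$. After rescaling $\B$ and $z$, we may thus assume that $\B$ is a standard Brownian motion in $\R^n$ and that
$$
\|x\|=\max_{i\le n}|\langle w_i,x\rangle|,\qquad \sigma=\max_{i\le n}|w_i|=1,
$$
where $w_i\in\R^n$ and $|\cdot|$ is the Euclidean norm. Let $i(x)$ be the smallest index at which the first maximum is attained, and put $J(x)=\langle w_{i(x)},x\rangle w_{i(x)}$. The map $J$ is measurable and odd, and
\begin{equation}\label{J}
|J(x)|\le\|x\|,\qquad\langle J(x),x\rangle=\|x\|^2,\qquad \tfrac12\|y\|^2\ge\langle J(x),y\rangle-\tfrac12\|x\|^2 .
\end{equation}
The last inequality holds because $\langle J(x),y\rangle\le\|x\|\|y\|$.

\medskip\noindent
\textbf{Step 2: Change of measure.} We work on the Wiener space of $\B$ with its augmented filtration $(\mathcal F_t)$. The process $X_t=(1-t)\int_0^t(1-s)^{-1}d\B(s)$ is a standard Brownian bridge. Hence the left side of \eqref{laplace} equals
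$$
L=\E e^{-F},\qquad F=\frac{z^2}2\int_0^1\|X_t\|^2dt,
$$
and we have to show that $-\log L\ge a^2\ell(z)/2$.

We use the following result of \cite{Foellmer1985}, see also \cite{Lehec2013}. If $\tilde\P$ is a probability measure with finite relative entropy with respect to Wiener measure $\P$, there is a progressively measurable process $h$ such that $\beta_t=\B(t)-\int_0^th_sds$ is an $(\mathcal F_t)$-Brownian motion under $\tilde\P$, and
$$
\tilde\E\log\frac{d\tilde\P}{d\P}=\frac12\tilde\E\int_0^1|h_s|^2ds .
$$
We apply it to the bounded positive density $d\tilde\P/d\P=e^{-F}/L$ and obtain
\begin{equation}\label{entropy}
-\log L=\tilde\E F+\frac12\tilde\E\int_0^1|h_s|^2ds .
\end{equation}
Moreover,
\begin{equation}\label{decomp}
X_t=Y_t+\int_0^t\frac{1-t}{1-s}\,h_s\,ds,\qquad Y_t=(1-t)\int_0^t\frac{d\beta_s}{1-s}.
\end{equation}

\noindent
\textbf{Step 3: A lower bound for arbitrary drifts.} For $t\in(0,1)$ define
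$$
S_t=\sinh(z(1-t)),\qquad Z_t=S_t\int_0^t\frac{d\beta_s}{S_s}.
$$
Under $\tilde\P$ the pair $(Z_t,Y_t)$ is centered Gaussian with $\mathrm{Cov}(Z_t)=v_tI_n$ and $\mathrm{Cov}(Z_t,Y_t)=m_tI_n$, where
$$
v_t=S_t^2\int_0^t\frac{ds}{S_s^2}=\frac{\sinh(zt)\,S_t}{z\sinh z},\qquad m_t=(1-t)S_t\int_0^t\frac{ds}{(1-s)S_s}.
$$
We will also need the function
\begin{equation}\label{k}
k_s=z^2\int_s^1\frac{(1-t)S_t}{(1-s)S_s}\,dt=z\coth(z(1-s))-\frac1{1-s}.
\end{equation}
By Fubini's theorem and direct integration,
\begin{equation}\label{intk}
z^2\int_0^1m_t\,dt=\int_0^1k_s\,ds=\ell(z).
\end{equation}

We have $\tilde\E\|Z_t\|^2=a^2v_t$. Since $\tilde\E[Y_t\mid Z_t]=(m_t/v_t)Z_t$, the identity in \eqref{J} gives $\tilde\E\langle J(Z_t),Y_t\rangle=a^2m_t$. Now apply the last inequality in \eqref{J} with $x=Z_t$ and $y=X_t$, and insert \eqref{decomp}. As $h$ is adapted and square integrable, this yields
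\begin{equation}\label{lowerF}
\tilde\E F\ge a^2z^2\int_0^1\Big(m_t-\frac{v_t}2\Big)dt+\int_0^1\tilde\E\langle h_s,H_s\rangle\,ds,
\end{equation}
where
$$
H_s=z^2\int_s^1\frac{1-t}{1-s}\,\tilde\E[J(Z_t)\mid\mathcal F_s]\,dt .
$$

To bound $H_s$, let $s<t$. The vector $Z_t-(S_t/S_s)Z_s$ is independent of $\mathcal F_s$, so conditioning on $\mathcal F_s$ amounts to conditioning on $Z_s$. The standard Gaussian vectors $Z_s/\sqrt{v_s}$ and $Z_t/\sqrt{v_t}$ have cross-covariance $rI_n$, where $r=(S_t/S_s)\sqrt{v_s/v_t}\in(0,1)$. By Mehler's formula, conditioning multiplies the $L^2$-norm of the Hermite component of degree $j$ by $r^j$. Since $J$ is odd, it has no component of degree zero. Together with the first inequality in \eqref{J}, this gives
$$
\big\{\tilde\E\big|\tilde\E[J(Z_t)\mid\mathcal F_s]\big|^2\big\}^{1/2}\le r\big\{\tilde\E|J(Z_t)|^2\big\}^{1/2}\le ra\sqrt{v_t}=a\sqrt{v_s}\,\frac{S_t}{S_s}.
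$$
Minkowski's inequality and \eqref{k} now show that $\tilde\E|H_s|^2\le a^2k_s^2v_s$. Finally, $\langle h_s,H_s\rangle+\frac12|h_s|^2\ge-\frac12|H_s|^2$. Combining this with \eqref{entropy}, \eqref{intk} and \eqref{lowerF}, we arrive at
\begin{equation}\label{lowerL}
-\log L\ge a^2\ell(z)-\frac{a^2}2\int_0^1(z^2+k_t^2)v_t\,dt .
\end{equation}

\noindent
\textbf{Step 4: Evaluation of the integral.} Differentiating with respect to $t$ gives
$$
v_t'=1-2\Big(k_t+\frac1{1-t}\Big)v_t,\qquad k_t'=k_t^2+\frac{2k_t}{1-t}-z^2 .
$$
Therefore $(k_tv_t)'=k_t-(z^2+k_t^2)v_t$. The product $k_tv_t$ tends to zero at both ends of $(0,1)$. So the integral in \eqref{lowerL} equals $\int_0^1k_tdt=\ell(z)$, and $-\log L\ge a^2\ell(z)/2$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop2}}

Let $f(w)=(2\pi w)^{-1/2}e^{-w/2}$ be the density of $\xi^2$, and let
\begin{equation}\label{p}
p(w)=\E[\xi^2;\ \xi^2\le w]=\int_0^wvf(v)\,dv
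\end{equation}
be the $\chi^2_3$ distribution function. Fix $u>0$ and define $x$ by $Q(x)=\P(\|\B(1)\|^2>u)$. Centered balls have positive Gaussian measure, so $x>0$. If $x\ge u$ there is nothing to prove. We therefore assume that $x<u$.

The S-inequality \citep[Theorem 1]{LO1999} concerns a centered Gaussian measure $\nu$ on a separable Banach space and a closed symmetric convex set $K$. It states that $\nu(K)=\P(|\xi|\le y)$ implies $\nu(tK)\le\P(|\xi|\le ty)$ for $0\le t\le1$. Applied to the ball of radius $\sqrt u$, it gives
$$
\P(\|\B(1)\|^2>w)\ge Q(xw/u)\qquad\text{for }0\le w\le u .
$$
The definition of $\sigma$ gives $\P(\|\B(1)\|^2>w)\ge Q(w/\sigma^2)$ for all $w$. Put $A(w)=w^{-1}\int_0^wQ(v)dv$. Integrating the first bound over $(0,u)$ and the second over $(u,\infty)$, we find
$$
1=a^2\ge uA(x)+\E(\sigma^2\xi^2-u)_+,\qquad\text{whereas}\qquad 1=\E\xi^2=uA(u)+\E(\xi^2-u)_+ .
$$
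Since $\int_0^wQ(v)dv=p(w)+wQ(w)$, we have $A'(w)=-p(w)/w^2$. Subtracting the two relations yields
\begin{equation}\label{budget}
u\int_x^u\frac{p(w)}{w^2}\,dw\le\E(\xi^2-u)_+-\E(\sigma^2\xi^2-u)_+\le\min\big\{\eps(1-p(u)),\,2Q(u)\big\}.
\end{equation}
The first bound in the minimum holds because $(\xi^2-u)_+-(\sigma^2\xi^2-u)_+\le\eps\xi^2\mathbf 1\{\xi^2>u\}$. The second holds because $Q(u+v)\le Q(u)e^{-v/2}$ for $v\ge0$. On the other hand, Lemma \ref{lem3}(i) gives
\begin{equation}\label{gap}
Q(x)-Q(u)=\int_x^uf(w)\,dw\le\frac32e^{-x/5}\int_x^u\frac{p(w)}{w^2}\,dw .
\end{equation}

By \eqref{budget} and \eqref{gap}, $Q(x)\le(1+3/u)Q(u)$. This proves \eqref{loss2} for $u\ge1$. For $u<1$ it is trivial, since $4Q(1)>1$.

For \eqref{loss} we use the other bound in \eqref{budget}, which gives
\begin{equation}\label{gap2}
Q(x)-Q(u)\le\frac{3\eps}{2u}\,e^{-x/5}(1-p(u)).
\end{equation}
If $u\le1$, the assertion follows from $e^{-x/5}\le1$ and Lemma \ref{lem3}(iii). Let $u\ge1$. As $p(w)/w^2$ is decreasing, \eqref{budget} and Lemma \ref{lem3}(ii) imply
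$$
u-x\le\eps\,\frac{u(1-p(u))}{p(u)}\le4.04\,\eps .
$$
Hence $e^{-x/5}\le e^{0.81\eps}e^{-u/5}$. Since $1/5+17/40=5/8$, the assertion again follows from \eqref{gap2} and Lemma \ref{lem3}(iii). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm1}}

The ratio $T$ is scale invariant, so we may assume that $a=1$. We use the representations
\begin{equation}\label{craig}
Q(u)=\frac2\pi\int_0^\infty\exp\Big(-\frac{u\cosh^2t}{2}\Big)\frac{dt}{\cosh t},\qquad \frac{e^{-5u/8}}{u}=\int_{5/8}^\infty e^{-su}ds .
\end{equation}
The first one is the formula $Q(u)=\frac2\pi\int_0^{\pi/2}e^{-u/(2\sin^2\theta)}d\theta$ of \cite{Craig1991}, with $\sin\theta=1/\cosh t$. In the scalar case it gives
\begin{equation}\label{psi}
\psi(q)=\frac2\pi\int_0^\infty\Lambda(q\cosh t)\frac{dt}{\cosh t}.
\end{equation}
Put $z_q=\sqrt5\,q/2$. In the general case we insert $u=q^2V^2$ in \eqref{craig}, and substitute $s=w^2/(2q^2)$ in the second integral. By \eqref{gain} and the monotonicity of $\gamma$,
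$$
\E\,Q(q^2V^2)\le\psi(q)e^{-\eps\gamma(q)},\qquad \E\,\frac{e^{-5q^2V^2/8}}{q^2V^2}\le\frac{e^{-\eps\gamma(z_q)}}{q^2}\int_{z_q}^\infty w\Lambda(w)\,dw .
$$
As $V$ is independent of $\B(1)$, we can apply Proposition \ref{prop2} conditionally on $V$. Inequality \eqref{loss2} gives (c). Inequality \eqref{loss} gives
\begin{equation}\label{master}
\P(T>q)\le\psi(q)e^{-\eps\gamma(q)}+\eps R(q)e^{-\eps(\gamma(z_q)-0.81)},\qquad R(q)=\frac9{4q^2}\int_{z_q}^\infty w\Lambda(w)\,dw .
\end{equation}
Evaluating $\gamma$ and the closed-form bounds of Lemma \ref{lem2} at two points, we obtain the following values.
$$
\begin{array}{c|cccc}
q&\psi(q)&R(q)&\gamma(q)&\gamma(z_q)\\ \hline
10&>0.01002&<0.01149&>1.25&>1.49\\
7.89&<0.0309&<0.0449&>0.84&>1.02
\end{array}
$$

To prove (a), let $q\ge10$. By the last statement of Lemma \ref{lem2} and the first row of the table, $R(q)/\psi(q)<1.15$. Since $\gamma$ is increasing, \eqref{master} implies
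$$
\frac{\P(T>q)}{\psi(q)}\le e^{-1.25\eps}+1.15\,\eps e^{-0.68\eps}.
$$
The right side is at most one, because
$$
1-e^{-1.25\eps}=2e^{-0.625\eps}\sinh(0.625\eps)\ge1.25\,\eps e^{-0.625\eps}.
$$
Moreover $\psi(10)>0.01$, so that $q_\alpha>10$ for all $\alpha\le0.01$. This proves (a).

For (b), the second row of the table and \eqref{master} give
$$
\P(T>7.89)\le0.0309\,e^{-0.84\eps}+0.0449\,\eps e^{-0.21\eps}.
$$
On $[0,1]$ the derivative of the right side with respect to $\eps$ is at least $-0.026+0.0449\cdot0.79\,e^{-0.21}$, which is positive. The value at $\eps=1$ is less than $0.0498$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}}

Let $G_N=\|\B_N(1)\|/a_N$, and let $V_N$ be the normalizer in \eqref{T} for the Brownian motion $\B_N/a_N$. By Assumption \ref{ass1} and the triangle inequality, there are random variables $r_N=o_P(1)$ with
\begin{equation}\label{approx}
\Big|\frac{\sqrt N}{a_N}\|\hat\vartheta_N-\vartheta_N\|-G_N\Big|\le r_N,\qquad\Big|\frac{\sqrt N}{a_N}\hat V_N-V_N\Big|\le2r_N .
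\end{equation}
We have $\E G_N^2=1$ and $\E V_N^2=1/6$. Markov's inequality and \eqref{gain} give
\begin{equation}\label{smallball}
\P(V_N\le\eta)\le e^{1/2}\Lambda(1/\eta)\qquad(\eta>0).
\end{equation}
This bound does not depend on $N$ and tends to zero as $\eta\to0$. The statement about the order of $\hat V_N$ follows.

Let $0<c<c_\alpha$. By \eqref{approx},
$$
\P\big(\|\hat\vartheta_N-\vartheta_N\|>c_\alpha\hat V_N\big)\le\P(G_N>cV_N)+\P\big((c_\alpha-c)V_N\le(1+2c_\alpha)r_N\big).
$$
The last term tends to zero by \eqref{smallball}. We bound the first term on the right by Theorem \ref{thm1}. If $\alpha\le0.01$, it is at most $\psi(c)$ for $c\in[10,q_\alpha)$. If $\alpha=0.05$, it is less than $0.05$ for $c=7.89$. Otherwise we use the bound $4\psi(c)$. Since $\psi$ is continuous, letting $c\uparrow c_\alpha$ proves \eqref{cover}.

Under $H_0$ we have $g(\hat\vartheta_N)-\Delta\le\|\hat\vartheta_N-\vartheta_N\|$, so \eqref{cover} gives the level of the test. Finally, by \eqref{approx},
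$$
g(\hat\vartheta_N)-\Delta-c_\alpha\hat V_N\ge g(\vartheta_N)-\Delta-O_P(a_N/\sqrt N),
$$
which proves the statement about the power. \hfill$\Box$

\section{Technical details and supplementary results}\label{appB}

\subsection{The scalar Laplace transform}

\begin{lemma}\label{lem1}
For $z>0$ the function $\sigma\mapsto\ell(\sigma z)/\sigma^2$ is decreasing on $(0,\infty)$, and
$$
\ell(\sigma z)/\sigma^2\ge\ell(z)+2(1-\sigma^2)\gamma(z).
$$
The function $\gamma$ in \eqref{gain} is positive and increasing.
\end{lemma}

\begin{proof}
Put $y_j=z^2/(\pi j)^2$. Euler's product formula gives $\ell(z)=\sum_{j\ge1}\log(1+y_j)$, and therefore
$$
\frac{\ell(\sigma z)}{\sigma^2}=\sum_{j\ge1}\int_0^{y_j}\frac{dv}{1+\sigma^2v}.
$$
This is a decreasing convex function of $\sigma^2$, so it lies above its tangent at $\sigma^2=1$. The negative of the slope of this tangent is
$$
\sum_{j\ge1}\int_0^{y_j}\frac{v\,dv}{(1+v)^2}=\ell(z)-\frac{z\ell'(z)}2=2\gamma(z).
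$$
The left side is positive and increasing in $z$.
\end{proof}

\begin{lemma}\label{lem2}
For $q>0$ and $z=\sqrt5\,q/2$, the functions in \eqref{psi} and \eqref{master} satisfy
$$
\sqrt{\frac8\pi}\,\frac{e^{-q/2}}{\sqrt{1+3/(2q)}}\le\psi(q)\le\sqrt{\frac8\pi}\,\frac{e^{-q/2}}{\sqrt{1-e^{-2q}}},\qquad R(q)\le\frac{9z\Lambda(z)}{2q^2}\Big(1+\frac3z+\frac3{z^2}\Big).
$$
The upper bound for $R(q)$ divided by the lower bound for $\psi(q)$ is decreasing in $q$.
\end{lemma}

\begin{proof}
We have $\Lambda(w)=\sqrt{2w}\,e^{-w/2}(1-e^{-2w})^{-1/2}$. The substitution $\cosh t=1+x$ in \eqref{psi} gives
$$
\psi(q)=\frac2\pi\sqrt q\,e^{-q/2}\int_0^\infty\frac{x^{-1/2}e^{-qx/2}\,dx}{\{(1+x)(1+x/2)(1-e^{-2q(1+x)})\}^{1/2}} .
$$
The denominator lies between $(1-e^{-2q})^{1/2}$ and $e^{3x/4}$. This yields both bounds for $\psi$. Next,
$$
\int_z^\infty w\Lambda(w)\,dw\le z\Lambda(z)\int_0^\infty\Big(1+\frac xz\Big)^{3/2}e^{-x/2}dx,
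$$
and the bound for $R$ follows from $(1+y)^{3/2}\le1+3y/2+3y^2/8$ for $y\ge0$. The ratio of the bounds is a constant multiple of
$$
q^{-1/2}\,e^{-(z-q)/2}\,(1-e^{-2z})^{-1/2}\Big(1+\frac3z+\frac3{z^2}\Big)\Big(1+\frac3{2q}\Big)^{1/2},
$$
in which every factor is decreasing in $q$.
\end{proof}

\subsection{Estimates for chi-square distributions}

\begin{lemma}\label{lem3}
The functions $f$ and $p$ in \eqref{p} have the following properties.
\begin{itemize}
\item[(i)] $p(w)/w^2$ is decreasing, and $f(w)\le\frac32e^{-w/5}p(w)/w^2$ for $w>0$.
\item[(ii)] $u(1-p(u))/p(u)\le4.04$ for $u\ge1$.
\item[(iii)] $1-p(u)\le\frac32e^{-5u/8}$ for $0<u\le1$, and $1-p(u)\le\frac32e^{-17u/40}$ for $u\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Changes of variables give $p(w)=w^2f(w)I(w)$ and $1-p(w)=wf(w)M(w)$, where
$$
I(w)=\int_0^1t^{1/2}e^{(1-t)w/2}dt,\qquad M(w)=\int_0^\infty\Big(1+\frac xw\Big)^{1/2}e^{-x/2}dx .
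$$
The function $I$ is increasing, $M$ is decreasing, and $2\le M(w)\le2+2/w$. We also note that $p(1)=0.19874\ldots$

(i) The function $p(w)/w^2=(2\pi w)^{-1/2}\int_0^1t^{1/2}e^{-tw/2}dt$ is decreasing. Under the density $\frac32t^{1/2}$ on $(0,1)$, the mean of $1-t$ is $2/5$. Jensen's inequality therefore gives $I(w)\ge\frac23e^{w/5}$.

(ii) The function $u(1-p(u))/p(u)=M(u)/I(u)$ is decreasing, and its value at $u=1$ is less than $4.04$.

(iii) The logarithmic derivative of $1-p$ is $-1/M\ge-1/2$. So $(1-p(u))e^{5u/8}$ is increasing, and its value at $u=1$ is less than $1.497$. This proves the first bound. For $u\ge1$, the upper bound for $M$ gives
$$
(1-p(u))e^{17u/40}\le\sqrt{2/\pi}\,\big(u^{1/2}+u^{-1/2}\big)e^{-3u/40}.
$$
The derivative of the right side has the sign of $-(3u-5)(u-4)$. Its maximum on $[1,\infty)$ is therefore attained at $u=1$ or $u=4$. Both values are less than $1.49$.
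\end{proof}

\end{document}
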